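\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}_1}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{A computational perspective of Vanilla GANs:\\ minimax rates in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
Optimal rates of convergence for Generative Adversarial Networks (GANs) are known for exact solutions of games for which no efficient solver is available. We study whether these rates can actually be computed when the data are the image of a uniform latent variable of dimension $d^*\ge3$ under an unknown $\beta$-H\"older map. We construct a cascade of Vanilla GANs and analyze the iterates of alternating training. For $1\le\beta\le d^*/2$, early stopping gives the minimax rate $n^{-\beta/(2\beta+d^*-2)}$ in Wasserstein distance up to a logarithmic factor, and the whole procedure runs in polynomial time. The map is allowed to fold, to intersect itself and to degenerate. The error bound is free of the ambient dimension, the running time is linear in it, and the method adapts to $\beta$ and $d^*$. For maps with bounded overlap, such as immersions, the result extends to all $\beta\ge1$. The main tool is a representation of the smoothed data distribution as a positive combination of small increments, all taken from an explicit list of polynomial length.
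\end{minipage}
\end{center}

\section{Introduction}

A \textit{Generative Adversarial Network} (GAN) learns the distribution $\P^*$ of a random vector $X\in\R^d$ by letting a generator $G$ compete with a discriminator $D$. In the \textit{Vanilla GAN} of \citet{goodfellow}, the two players are updated in turns on the basis of the objective
\begin{equation}\label{eq:GAN}
\E\big[\log D(X)+\log\big(1-D(G(Z))\big)\big],
\end{equation}
where $Z$ is a latent variable. Statistical theory usually replaces this training by an exact solution of the minimax game. It then says how many observations are needed, but not whether an efficient algorithm can make use of them.

The natural test case is the model suggested by GANs themselves: $X=G^*(Z)$, where $Z$ is uniform on $[0,1]^{d^*}$ and $G^*$ is an arbitrary $\beta$-H\"older map. For $d^*\ge3$ and $\beta\ge1$, the empirical measure of $n$ observations converges at the rate $n^{-1/d^*}$ in the Wasserstein distance $\W$. Up to logarithmic factors, the minimax rate is
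\begin{equation}\label{eq:rate}
\rho_n:=n^{-\beta/(2\beta+d^*-2)},
\end{equation}
see \citet{lee} for the lower bound and \citet{sal}, who take the torus as latent space, for the upper bound. The gap between the two rates measures what a generative model can gain over memorizing the sample. For $d^*=20$ and $\beta=10$ it is the gap between $n^{-0.05}$ and about $n^{-0.26}$.

In this generality, the estimator of \citet{sal} uses one optimal discriminator for each pair of candidate generators. A net of the H\"older ball at precision $\rho_n$ has $\exp(n^{c})$ elements for some $c>0$, and the authors describe their discriminator class as theoretical. They stress the need for a tractable estimator, and they obtain explicit network classes when $G^*$ is a regular embedding. Even then, the global solution of a non-convex game is required. For general $G^*$ we know of no polynomial-time method with a proven rate faster than that of the empirical measure.

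For Vanilla GANs less is known. \citet{kt} proved the rate $n^{-1/(2d^*)}$ for a Lipschitz map $G^*$ and Lipschitz discriminators. They close their article with three problems, among others: to find conditions for faster rates, to adapt to the intrinsic dimension, and to account for the optimization error.

\paragraph{Our contribution.}
We show that the rate \eqref{eq:rate} can be reached in polynomial time by alternating training with the Vanilla objective. Our generator is a coarse-to-fine cascade with one GAN for each dyadic noise level. In every round, the discriminator is chosen as the best element of an explicit list of polynomial length, and the generator makes one mirror ascent step. Let $\hat\P_T$ be the generated distribution after $T\le n$ rounds. For $1\le\beta\le d^*/2$, our main result is the bound
\begin{equation}\label{eq:intro}
\E\big[\W(\P^*,\hat\P_T)\big]\le C(\log n)^4\Big(T^{-\beta/d^*}+\frac{T^{1/2-1/d^*}}{\sqrt n}\Big).
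\end{equation}
The first term accounts for the unfinished optimization and the second one for overfitting. Balancing them gives $\rho_n$, and a data-driven stopping rule does so without knowing $\beta$ or $d^*$. We assume neither injectivity, nor a positive reach, nor a density. The constant $C$ does not depend on $d$. The running time is $d\,n^{c}$, where $c$ depends only on upper bounds for $\beta$ and $d^*$.

For any given smoothness, the condition $\beta\le d^*/2$ covers all sufficiently large latent dimensions. We remove it if $G^*$ has bounded overlap, which includes regular embeddings and self-intersecting immersions. The case of $\beta>d^*/2$ with unbounded overlap is not settled here.

The key step is an approximation theorem. The distribution of $G^*(Z)$ depends nonlinearly on $G^*$, and a number of sheets that grows with the resolution may pass through a single small ball. We never try to separate these sheets. Instead, we write the smoothed distribution as a telescoping sum of \textit{nonnegative} increments, one for each dyadic cube of the latent space. Each increment is described by a bounded number of observations and scalars, and the increments become small on fine cubes. This allows the training to finish within as many rounds as the sample size can afford.

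\paragraph{Related work.}
Rates for Vanilla GANs with smooth densities are due to \citet{puchkin}, and dimension reduction for Wasserstein GANs was studied by \citet{schreuder}. For smooth densities on regular manifolds, minimax estimators have been constructed by \citet{divol}, \citet{tang} and \citet{steph}. Wasserstein rates for diffusion models on low-dimensional supports can be found in \citet{oko}, \citet{azangulov} and \citet{fu}. The results on GANs and diffusion models concern empirical risk minimizers, while the local polynomial method of \citet{divol} relies on the support being a single sheet near each point. \citet{chakraborty} avoid geometric assumptions and obtain rates of the type of the empirical measure. \citet{chen} showed that, under cryptographic assumptions, fooling all small discriminators does not imply closeness in $\W$. Their latent dimension grows, whereas ours is fixed.

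Many of our ingredients are known. Instance noise was proposed by \citet{arjovsky}, and cascades of GANs by \citet{denton} and \citet{xiao}. Multiscale bounds on $\W$ are classical, see \citet{weed} and, for diffusion models, \citet{oko}. Our noise is the exponential mechanism of \citet{mcsherry}. Spans of observations were used against the ambient dimension by \citet{azangulov}. Reweighting a generator by a discriminator is the boosting scheme of \citet{grover} and \citet{cranko}. The latter assume a weak learning condition, and our approximation theorem proves a condition of this kind. We also use the fixed-share step of \citet{herbster}, a variant of the greedy likelihood argument of \citet{li}, and the risk bound of \citet{barron}. The threshold $d^*/\beta=2$ is familiar from the entropy of convex hulls \citep{carl}.

\paragraph{Outline.}
Section~\ref{sec:cascade} describes the model and the cascade. Section~\ref{sec:training} defines the training and relates the Vanilla objective to a likelihood. This leads to an oracle inequality for the iterates in Section~\ref{sec:oracle}. Section~\ref{sec:rates} contains the approximation theorem and the main result, and Section~\ref{sec:smooth} treats $\beta>d^*/2$. Limitations are discussed in Section~\ref{sec:discussion}. The proofs are collected in Appendix~\ref{sec:proofs}.

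\section{A cascade of Vanilla GANs}\label{sec:cascade}

Let $|\cdot|$ be any norm on $\R^d$ and let $\mathcal X$ be its closed unit ball. The Wasserstein distance is $\W(\P,\mathbb Q)=\sup_f\int f\,\mathrm d(\P-\mathbb Q)$, where $f$ ranges over the $1$-Lipschitz functions for this norm. The latent space is $\mathcal Z=[0,1]^{d^*}$. For $\beta\ge1$ and $r=\lceil\beta\rceil-1$, the H\"older ball $\mathcal H^\beta(M)$ consists of the $r$ times continuously differentiable maps $G\colon\mathcal Z\to\mathcal X$ whose partial derivatives up to order $r$ have norm at most $M$, and whose partial derivatives of order $r$ satisfy
\[
|\partial^aG(z)-\partial^aG(z')|\le M|z-z'|_\infty^{\beta-r}.
\]
Such a map is Lipschitz with constant $d^*M$.

\begin{assumption}\label{ass:model}
The observations are i.i.d.\ copies of $X=G^*(Z)+\xi\in\mathcal X$ with law $\P^*$, where $Z$ is uniform on $\mathcal Z$, $G^*\in\mathcal H^\beta(M)$ and $|\xi|\le\delta$.
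\end{assumption}

The perturbation $\xi$ may depend on $Z$ in any way. We split the observations into three samples $(X_i')$, $(X_i)$ and $(X_i'')$ of size $n\ge4$. The first one builds the architecture, the second one is used for training, and the third one for stopping.

The method has a single tuning parameter $K\in\mathbb N$. Unless stated otherwise, constants $C,C_0,C_1,\dots$ depend only on $d^*,\beta,M$ and $K$, and $C$ may change from line to line. Exponents $c(K)$ depend only on $K$. Running times count arithmetic operations, comparisons and evaluations of $\exp$ and $\log$ on real numbers, and an evaluation of the norm counts as $d$ operations. For vectors indexed by a finite set, products, functions and inequalities are understood entrywise. We write $\langle\cdot,\cdot\rangle$ for the scalar product and $\KL(p\|q)=\langle p,\log(p/q)\rangle$.

\medskip

Set $L=\lceil\log_2n\rceil$, $\Gamma=2^{-4L}\mathbb Z\cap[-K,K]$ and $\mathcal U=\{0,\frac1n,\dots,\frac{n-1}n\}^K$. A \textit{patch} is a map
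\[
\theta(u)=\sum_{i=1}^K\pi_i(u)X'_{a_i},\qquad u\in\mathcal U,
\]
where $a_1,\dots,a_K\in\{1,\dots,n\}$ and the $\pi_i$ are polynomials of degree at most $K$ with coefficients in $\Gamma$. Let $\mu_\theta$ be the image of the uniform distribution on $\mathcal U$ under $\theta$. The set $\mathcal Y$ of \textit{anchors} consists of all values of patches that have norm at most $2$. It contains $0$. There are at most $n^{c(K)}$ patches and anchors, whatever the value of $d$. We put
\[
\Omega=\mathcal Y\times\mathcal Y,\qquad\Lambda=\log(2n^2\#\Omega),\qquad\text{so that}\quad 3\le\Lambda\le c(K)\log n.
\]

Instance noise of size $\sigma_l=2^{-l}$ moves a point to a random anchor. Let $S_0(x,\cdot)$ be uniform on $\mathcal Y$ and define, for $x\in\R^d$ and $l=1,\dots,L$,
\[
S_l(x,y)=\frac{e^{-|x-y|/\sigma_l}}{\sum_{\tilde y\in\mathcal Y}e^{-|x-\tilde y|/\sigma_l}},\qquad
\Pi_l\big(x,(y,y')\big)=S_{l-1}(x,y)\,S_l(x,y').
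\]
Thus $\Pi_l$ draws a coarse and a fine noisy copy of $x$. We write $\Pi_l\mu=\int\Pi_l(x,\cdot)\,\mu(\mathrm dx)$. The target of the $l$-th GAN and its empirical version are the probability vectors
\[
p_l=\Pi_l\P^*\qquad\text{and}\qquad\hat p_l=\frac1n\sum_{i=1}^n\Pi_l(X_i,\cdot).
\]

A generator is given by positive probability vectors $q_1,\dots,q_L$ on $\Omega$. It starts from a uniform anchor $Y_0$. Given $Y_{l-1}=y$, it draws $y'$ with probability proportional to $q_l(y,y')$. It sets $Y_l=y'$ if $|y-y'|\le3\Lambda\sigma_l$, and $Y_l=y$ otherwise. The output is $Y_L$, whose law we denote by $\P^{Y_L}$. Since the late steps are short, errors on fine levels are cheap.

\begin{lemma}\label{lem:cascade}
Let $l^*\in\{0,\dots,L\}$ be such that $\dist(x,\mathcal Y)\le\sigma_{l^*}$ for all $x\in\supp\P^*$. Then
\[
\W(\P^*,\P^{Y_L})\le4\Lambda\sigma_{l^*}+12\Lambda\sum_{l=1}^{l^*}\sigma_l\|p_l-q_l\|_1+\frac{22}n.
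\]
\end{lemma}

The law $\P^{Y_L}$ is obtained from $L$ matrix-vector products. It is the law of a step function of one uniform variable. Replacing the jumps by linear ramps of total length at most $1/n$ gives a ReLU generator with at most $2\#\mathcal Y$ hidden neurons and changes the distribution by at most $4/n$ in $\W$. All our rates therefore hold for this network as well.

\section{From Vanilla to likelihood and back}\label{sec:training}

The levels are trained separately, so we fix one and drop the index $l$. After a shift by $\log4$, the empirical objective \eqref{eq:GAN} for a generator distribution $q$ and a discriminator $D\colon\Omega\to(0,1)$ reads
\[
\V(D,q)=\big\langle\hat p,\log(2D)\big\rangle+\big\langle q,\log(2-2D)\big\rangle.
\]
Let $q^0$ be the uniform distribution on $\Omega$. A \textit{proposal rule} assigns to each probability vector $q\ge n^{-2}q^0$ a nonempty finite set $\mathcal Q(q)$ of vectors $q'$ with $n^{-2}q^0\le q'\le2$. The rule may depend on the first sample only. Note that $|\log(q'/q)|\le\Lambda$. The discriminators are the tempered likelihood ratios
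\[
\mathcal D(q)=\Big\{\tfrac12(q'/q)^\alpha\;\Big|\;q'\in\mathcal Q(q)\Big\},\qquad\alpha=\frac1{8\Lambda}.
\]
Starting from $q^0$ and breaking ties in a fixed order, we alternate the two steps
\begin{equation}\label{eq:training}
D^t\in\underset{D\in\mathcal D(q^t)}{\arg\max}\;\V(D,q^t),\qquad
q^{t+1}=(1-n^{-2})\frac{q^tD^t}{\langle q^t,D^t\rangle}+n^{-2}q^0.
\end{equation}
The fraction in \eqref{eq:training} maximizes $\langle q,\log D^t\rangle-\KL(q\|q^t)$ over all probability vectors $q$. It is thus a mirror ascent step for the non-saturating generator objective of \citet{goodfellow}.

Except in Section~\ref{sec:smooth}, we use the rule
\begin{equation}\label{eq:rule}
\mathcal Q(q)=\{q+b\mid b\in\mathcal B\},\qquad
\mathcal B=\Big\{\sum_{i=1}^K\gamma_i\,\Pi\mu_{\theta_i}\;\Big|\;\gamma_i\in\Gamma,\ \theta_i\text{ patches}\Big\}\cap[0,1]^\Omega.
\end{equation}
We call the elements of $\mathcal B$ \textit{templates}. They are nonnegative, although the coefficients $\gamma_i$ may have either sign. Since $\#\mathcal B\le n^{c(K)}$, the best discriminator can be found by enumeration. The dimension $d$ enters only through the values of the patches and the distances to the anchors. Hence $n$ rounds on all levels take at most $d\,n^{c(K)}$ operations.

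The dynamics \eqref{eq:training} have a potential function, namely the log-likelihood
\[
F(q)=\langle\hat p,\log q\rangle-\|q\|_1,\qquad q\in(0,\infty)^\Omega.
\]

\begin{lemma}\label{lem:sandwich}
For every proposal rule, every $t\ge0$ and every $q'\in\mathcal Q(q^t)$,
\[
\alpha\big(F(q')-F(q^t)\big)\le\V(D^t,q^t)\le F(q^{t+1})-F(q^t)+2n^{-2}.
\]
\end{lemma}

A proposal with a higher likelihood thus gives the discriminator an advantage, and the generator turns this advantage back into likelihood.

\section{Oracle inequality for the iterates}\label{sec:oracle}

Expectations in this section are conditional on the first sample. The stochastic error is limited both by the number of rounds and by the effective number of cells that the noise can resolve,
\[
R=R_l:=\sum_{\omega\in\Omega}\ \sup_{x\in\supp\P^*}\Pi_l(x,\omega)\ge1.
\]

\begin{lemma}\label{lem:stochastic}
We have $\E\|p-\hat p\|_1^2\le R/n$. If the proposal rule satisfies $\#\mathcal Q(q)\le N$ for all $q$, then for every $T\ge1$
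\[
\E\|p-q^T\|_1^2\le4\,\E\big[F(p)-F(q^T)\big]+\frac8n\min(T\log N,R).
\]
\end{lemma}

For $\nu\ge1$ and $\kappa>0$, we call a positive probability vector $p'$ a \textit{$(\nu,\kappa)$-mixture} if there are finitely many templates $b_i$ and weights $w_i\ge0$ with
\[
p'=\sum_iw_ib_i,\qquad\sum_iw_i\le\nu,\qquad\sum_iw_ib_i^2\le\kappa\,(p')^2.
\]

\begin{theorem}\label{thm:oracle}
Let $1\le T\le n$. For every $(\nu,\kappa)$-mixture $p'$, the iterates for the rule \eqref{eq:rule} satisfy
\[
\E\|p-q^T\|_1^2\le4\big(\KL(p\|p')+\kappa\big)+4\Lambda e^{-T/(8\Lambda\nu)}+\frac8n\big(1+\min(T\log\#\mathcal B,R)\big).
\]
\end{theorem}

The three terms are the approximation error, the optimization error and the stochastic error. Shrinking the templates decreases $\kappa$ but increases $\nu$, and with it the number of rounds. No incoherence of the templates is required. This matters because the sheets of $G^*$ may overlap in any pattern.

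\section{Minimax rates in polynomial time}\label{sec:rates}

We now construct mixtures for which $\nu$ and $\kappa$ are both small. We call a latent resolution $J\in\mathbb N_0$ \textit{admissible} if
\[
2^{Jd^*}\le n/(\log n)^2\qquad\text{and}\qquad2^{-J\beta}\ge\delta+1/n.
\]

\begin{theorem}\label{thm:approx}
Grant Assumption~\ref{ass:model} and let $K\ge K_0$, where $K_0$ depends only on $d^*$ and $\lceil\beta\rceil$. There is a constant $C_0$ such that, with probability at least $1-C/n$ over the first sample, the following holds for all admissible $J$ and all levels $l\ge1$ with $\sigma_l\ge C_02^{-J\beta}$.
\begin{enumerate}
\item[(i)] We have $\dist(x,\mathcal Y)\le\sigma_l$ for all $x\in\supp\P^*$, and $R_l\le C\sigma_l^{-d^*}$.
\item[(ii)] There is a $(\nu,\kappa)$-mixture $p'$ with
\[
\KL(p_l\|p')+\kappa\le C(J+1)\frac{2^{-2J\beta}}{\sigma_l^2}\qquad\text{and}\qquad
\nu\le C\sum_{j=0}^J2^{jd^*+2\beta(J-j)}.
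\]
\end{enumerate}
\end{theorem}

If $2\beta\le d^*$, then $\nu\le C(J+1)2^{Jd^*}$. Up to a logarithm, this is the number of parameters needed to describe $G^*$ with precision $2^{-J\beta}$. The obvious representation of $p'$, by one patch for each cube of side $2^{-J}$, would give a value of $\nu$ that is larger by a factor of order $1/\kappa$. This polynomial loss is avoided by using differences of patches.

Let $\hat\P_T$ be the law of the cascade built from the iterates $q_1^T,\dots,q_L^T$. Our main result is the following.

\begin{theorem}\label{thm:main}
Grant Assumption~\ref{ass:model} with $d^*\ge3$ and $1\le\beta\le d^*/2$, and let $K\ge K_0$. For every $d$ and every $1\le T\le n$, the distribution $\hat\P_T$ is computed in at most $d\,n^{c(K)}$ operations and satisfies
\[
\E\big[\W(\P^*,\hat\P_T)\big]\le C(\log n)^4\Big(T^{-\beta/d^*}+\frac{T^{1/2-1/d^*}}{\sqrt n}+\delta\Big),
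\]
where $C$ depends only on $d^*,\beta,M$ and $K$.
\end{theorem}

The choice $T=\lceil n^{d^*/(2\beta+d^*-2)}\rceil\le n$ makes the first two terms of order $\rho_n$. To find a good stopping time from the data, we use the minimum distance method of \citet[Chapter~6]{devroye}. Let $\mathcal C_l=\{q_l^1,\dots,q_l^n\}$ and $\tilde p_l=\frac1n\sum_i\Pi_l(X_i'',\cdot)$. We select a minimizer $\check q_l\in\mathcal C_l$ of
\begin{equation}\label{eq:selection}
\Delta_l(q)=\max_A\Big|\sum_{\omega\in A}\big(q(\omega)-\tilde p_l(\omega)\big)\Big|,
\end{equation}
where $A$ ranges over the sets $\{q'>q''\}\subseteq\Omega$ with $q',q''\in\mathcal C_l$. Let $\hat\P$ be the law of the cascade built from $\check q_1,\dots,\check q_L$.

\begin{corollary}\label{cor:adaptive}
Under the assumptions of Theorem~\ref{thm:main}, $\hat\P$ is computed in at most $d\,n^{c(K)}$ operations and
\[
\E\big[\W(\P^*,\hat\P)\big]\le C(\log n)^4\big(n^{-\beta/(2\beta+d^*-2)}+\delta\big).
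\]
The risk bound remains true if each $\mathcal C_l$ is enlarged by at most $2n$ positive probability vectors that depend only on the first two samples.
\end{corollary}

The estimator $\hat\P$ depends only on the data and on $K$. It therefore adapts to $M$, to $\delta$ and to all pairs $(\beta,d^*)$ in Theorem~\ref{thm:main} with $K_0\le K$. In particular, overestimating the latent dimension costs running time and constants, but does not change the rate. For $d\ge d^*$ and $\delta=0$, no estimator has a worst-case risk of smaller order than $\rho_n$, regardless of its running time \citep{lee}. We recall the short argument in Appendix~\ref{app:lower}.

\section{Smoother generators}\label{sec:smooth}

H\"older balls are nested up to the value of $M$. For $\beta>d^*/2$, Corollary~\ref{cor:adaptive} thus gives the rate $n^{-d^*/(4d^*-4)}$. This is faster than $n^{-1/4}$ and than $n^{-1/d^*}$, but slower than $\rho_n$. We recover $\rho_n$ if only boundedly many sheets can meet.

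\begin{assumption}\label{ass:overlap}
There is an $m\in\mathbb N$ such that, for every $s>0$, the preimage under $G^*$ of any closed ball of radius $s$ is covered by $m$ axis-parallel cubes of side $s$.
\end{assumption}

This holds if $\beta>1$ and the derivative satisfies $|\nabla G^*(z)v|\ge c|v|_\infty$ for all $z,v$ and some $c>0$, because $G^*$ is then bi-Lipschitz on every cube of a fixed small side. Self-intersections and tangencies are permitted.

For $J\in\{0,\dots,L\}$, we greedily choose a maximal subset $\mathcal N_J$ of the first sample with pairwise distances larger than $4\cdot2^{-J}$. We partition $\Omega$ into cells by assigning $(y,y')$ to a point $c(y')\in\mathcal N_J$ nearest to $y'$. The second proposal rule does not depend on $q$:
\begin{equation}\label{eq:rule2}
\mathcal Q_J=\big\{b+n^{-2}q^0\;\big|\;\text{on each cell, $b$ coincides with some template}\big\}.
\end{equation}
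This set is exponentially large. However, $\V$ is a sum over $\Omega$, so the best discriminator can be found cell by cell in polynomial time. We run \eqref{eq:training} with the rule \eqref{eq:rule2} for $\lceil8\Lambda^2\rceil$ rounds, and we add the $L+1$ results as well as $\hat p_l$ to the list $\mathcal C_l$.

\begin{theorem}\label{thm:smooth}
Grant Assumptions~\ref{ass:model} and~\ref{ass:overlap} with $d^*\ge3$ and any $\beta\ge1$. Let $K\ge K_1$, where $K_1$ depends only on $d^*,\beta,M$ and $m$. With the enlarged lists, $\hat\P$ is computed in at most $d\,n^{c(K)}$ operations and
\[
\E\big[\W(\P^*,\hat\P)\big]\le C(\log n)^{c}\big(n^{-\beta/(2\beta+d^*-2)}+\delta\big),
\]
where $c$ depends only on $\beta$ and $d^*$.
\end{theorem}

By the last sentence of Corollary~\ref{cor:adaptive}, a single estimator satisfies both risk bounds.

\section{Discussion and limitations}\label{sec:discussion}

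For $\beta\le d^*/2$, the smooth generator model has no gap between statistical and polynomial-time rates, apart from logarithms. Moreover, the Vanilla objective is no obstacle to optimality. The square root in the rate of \citet{kt} comes from comparing this objective with $\W$ directly. Here the objective controls a likelihood on each noise level, and the geometry enters through the cascade.

Our results are statements about computational complexity, not a practical recipe. The exponent $c(K)$ is very large, and for this reason we give no numerical study. The generator and the discriminators are designed for the analysis, and the discriminator step is an exhaustive search. We prove nothing about stochastic gradient methods for deep networks. The proof of Theorem~\ref{thm:oracle} still works, up to a constant in the exponential, if each discriminator attains only a fixed fraction of the best value. This may leave room for faster search methods.

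We allow for misspecification only through a bounded perturbation, whereas \citet{kt} measure it in $\W$. We have also made no attempt to optimize the logarithmic factors.

The main open case is $\beta>d^*/2$ without Assumption~\ref{ass:overlap}. There, the bound on $\nu$ in Theorem~\ref{thm:approx} is dominated by the coarse latent scales. We do not know whether another polynomial-time algorithm reaches $\rho_n$ or whether a computational barrier appears.

\appendix
\section{Appendix}\label{sec:proofs}

\subsection{Proof for Section~\ref{sec:cascade}}

We start with two properties of the noise. Replacing $x$ by $x'$ changes the numerator and the denominator of $S_l$ by factors of at most $e^{|x-x'|/\sigma_l}$. Since $\sigma_{l-1}=2\sigma_l$, this gives
\begin{equation}\label{eq:loglip}
\Pi_l(x,\omega)\le e^{3|x-x'|/\sigma_l}\,\Pi_l(x',\omega)\qquad\text{for all }x,x'\in\R^d,\ \omega\in\Omega.
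\end{equation}
If $x\in\mathcal X$ and $\dist(x,\mathcal Y)\le\sigma_l$, the denominator of $S_l$ is at least $e^{-1}$, and hence
\begin{equation}\label{eq:local}
\sum_{y:\,|x-y|>\Lambda\sigma_l}S_l(x,y)\le\#\mathcal Y\,e^{1-\Lambda}\le2n^{-2}.
\end{equation}
This also holds for $l=0$, where the sum is empty because $|x-y|\le3\le\Lambda$.

\begin{proof}[Proof of Lemma~\ref{lem:cascade}]
Let $f$ be $1$-Lipschitz, and let $f_l(y)$ be the mean of $f(Y_L)$ for the chain started from $Y_l=y$. The remaining steps have total length at most $3\Lambda\sigma_l$, so $|f_l-f|\le3\Lambda\sigma_l$ on $\mathcal Y$. Put $m_l=\int S_l(x,\cdot)\,\P^*(\mathrm dx)$. Then $p_l$ has the marginals $m_{l-1}$ and $m_l$, and $\int f\,\mathrm d\P^{Y_L}=\langle m_0,f_0\rangle$.

Fix $1\le l\le l^*$ and define
\[
\varphi(y,y')=\begin{cases}f_l(y')-f_{l-1}(y),&|y-y'|\le3\Lambda\sigma_l,\\ f_l(y)-f_{l-1}(y),&\text{otherwise.}\end{cases}
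\]
The definition of the chain gives $\langle q_l,\varphi\rangle=0$, and the triangle inequality gives $|\varphi|\le(3+3+6)\Lambda\sigma_l$. By \eqref{eq:local} on the levels $l-1$ and $l$, the second case has $p_l$-probability at most $4n^{-2}$. As $\mathcal Y$ has diameter at most $4$, any two values of $f_l$ differ by at most $4$. Therefore
\[
|\langle m_l,f_l\rangle-\langle m_{l-1},f_{l-1}\rangle|\le|\langle p_l-q_l,\varphi\rangle|+16n^{-2}\le12\Lambda\sigma_l\|p_l-q_l\|_1+16n^{-2}.
\]
Using \eqref{eq:local} once more,
\[
\Big|\int f\,\mathrm d\P^*-\langle m_{l^*},f_{l^*}\rangle\Big|\le\Lambda\sigma_{l^*}+6n^{-2}+3\Lambda\sigma_{l^*}.
\]
We add these bounds and note that $16L+6\le22n$.
\end{proof}

\subsection{Proof for Section~\ref{sec:training}}

\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
Write $q=q^t$ and $u=\log(q'/q)$, so that $|u|\le\Lambda$. We use two elementary inequalities:
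\[
\log(2-e^s)\ge-s-2s^2\quad(s\le1/8),\qquad e^s-1-s\ge\frac{s^2}{2+|s|}\quad(s\in\R).
\]
The first one is Taylor's formula, since $2e^s/(2-e^s)^2\le4$ for $s\le1/8$. The second one is clear for $s\ge0$, and for $s<0$ it is equivalent to $\tanh(|s|/2)\le|s|/2$. We have $|\alpha u|\le1/8$ and $2\alpha\le1/(2+\Lambda)$. Hence
\[
\log(2-e^{\alpha u})\ge-\alpha(u+2\alpha u^2)\ge-\alpha(e^u-1).
\]
The left inequality of the lemma follows from
\[
\V(D^t,q)\ge\V\big(\tfrac12e^{\alpha u},q\big)\ge\alpha\big(\langle\hat p,u\rangle-\langle q,e^u-1\rangle\big)=\alpha\big(F(q')-F(q)\big).
\]
Both $q$ and $q^{t+1}$ are probability vectors, so \eqref{eq:training} gives
\[
F(q^{t+1})-F(q)\ge\log(1-n^{-2})+\langle\hat p,\log(2D^t)\rangle-\log\langle q,2D^t\rangle.
\]
Applying $\log s\le s-1$ twice, we obtain $-\log\langle q,2D^t\rangle\ge\langle q,1-2D^t\rangle\ge\langle q,\log(2-2D^t)\rangle$. Together with $\log(1-n^{-2})\ge-2n^{-2}$, this proves the right inequality.
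\end{proof}

\subsection{Proofs for Section~\ref{sec:oracle}}

\begin{proof}[Proof of Lemma~\ref{lem:stochastic}]
Let $q$ be a fixed positive probability vector. By independence, and by Jensen's inequality for the probability vector $\Pi(X,\cdot)$,
\[
\E\,e^{\frac n2(F(q)-F(p))}=\Big(\E\,e^{\langle\Pi(X,\cdot),\log\sqrt{q/p}\rangle}\Big)^n\le\langle\sqrt p,\sqrt q\rangle^n\le e^{-n\|p-q\|_1^2/8}.
\]
The last step uses $\|p-q\|_1^2\le8(1-\langle\sqrt p,\sqrt q\rangle)$, which follows from the Cauchy--Schwarz inequality. The training sample affects $q^T$ only through $T$ choices among at most $N$ proposals. So $q^T$ lies in a set of at most $N^T$ vectors that is determined by the first sample. Summing over this set yields
\[
\E\exp\Big(\frac n8\|p-q^T\|_1^2-\frac n2\big(F(p)-F(q^T)\big)\Big)\le N^T,
\]
and Jensen's inequality gives the bound with $T\log N$.

Next, let $\chi^2=\sum_\omega(\hat p(\omega)-p(\omega))^2/p(\omega)$. The variance of $\hat p(\omega)$ is at most $p(\omega)\sup_{x\in\supp\P^*}\Pi(x,\omega)/n$, so $\E\chi^2\le R/n$. Both $\|p-\hat p\|_1^2$ and $\KL(\hat p\|p)$ are bounded by $\chi^2$, which proves the first claim. The bound with $R$ follows from Pinsker's inequality:
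\[
\|p-q^T\|_1^2\le4\KL(\hat p\|p)+4\KL(\hat p\|q^T)=8\KL(\hat p\|p)+4\big(F(p)-F(q^T)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
The left-hand side is at most $4$, so we may assume $\kappa<1$. Let $q=q^t$ and $z=p'/q$. The function
\[
\phi(s)=\frac{\log(1+s)}s=\int_0^1\frac{\mathrm dv}{1+vs}
\]
is convex and decreasing on $[0,\infty)$. At each $\omega$, the numbers $\lambda_i=w_ib_i/p'$ sum to one, and $\sum_i\lambda_ib_i/q\le\kappa z$. Jensen's inequality gives
\[
\sum_iw_i\log(1+b_i/q)=z\sum_i\lambda_i\phi(b_i/q)\ge z\phi(\kappa z)=\frac{\log(1+\kappa z)}\kappa.
\]
We write $1+\kappa z$ as a convex combination of $1/(1-\kappa)$ and $z$. By concavity of the logarithm,
\[
\log(1+\kappa z)\ge-(1-\kappa)\log(1-\kappa)+\kappa\log z\ge\kappa(1-\kappa+\log z).
\]
Since $\sum_iw_i\|b_i\|_1=1$, it follows that
\[
\sum_iw_i\big(F(q+b_i)-F(q)\big)\ge\langle\hat p,\log z\rangle-\kappa=F(p')-F(q^t)-\kappa=:e_t.
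\]
The maximum of $F(q+b)-F(q)$ over $b\in\mathcal B$ is nonnegative because $0\in\mathcal B$. It is therefore at least $e_t/\nu$, and Lemma~\ref{lem:sandwich} yields
\[
e_{t+1}\le(1-\alpha/\nu)e_t+2n^{-2}.
\]
With $e_0\le\log\#\Omega\le\Lambda$ and $T\le n$, we get $e_T\le\Lambda e^{-\alpha T/\nu}+2/n$. Finally, $\E[F(p)-F(p')]=\KL(p\|p')$, and the claim follows from Lemma~\ref{lem:stochastic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}\label{app:approx}

\begin{proof}
Let $\mathcal I_j$ be the partition of $\mathcal Z$ into dyadic cubes of side $2^{-j}$. For $I\in\mathcal I_j$, let $\psi_I(u)=z_I+2^{-j}u$ map $[0,1]^{d^*}$ onto the closure of $I$.

\medskip\noindent\textbf{Step 1} (Patches from the sample):
Put $k=\binom{d^*+r}{r}$. Choose $k$ points of $(0,1)^{d^*}$ on which interpolation by polynomials of degree at most $r$ is uniquely solvable. By continuity, there are cubes $B_1,\dots,B_k\subset(0,1)^{d^*}$ around these points, with a common volume $v_0>0$, and a number $A_0$ with the following property. For any nodes $u_i\in B_i$, the Lagrange polynomials exist and their coefficients are bounded by $A_0$. Both $v_0$ and $A_0$ depend only on $d^*$ and $r$. We set
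\[
K_0=\max\{k,\ r,\ 2^{d^*}+1,\ \lceil A_0\rceil+1\}.
\]

Let $Z_a'$ be the latent variable of $X_a'$. Let $E$ be the event that each of the sets $\psi_I(B_i)$, for $i\le k$, $I\in\mathcal I_j$ and $2^{jd^*}\le n/(\log n)^2$, contains some $Z'_a$. The probability of its complement is at most $2nk\exp(-v_0(\log n)^2)\le C/n$. From now on we work on $E$ and fix an admissible $J$.

Let $j\le J$ and $I\in\mathcal I_j$. Choose $Z'_{a_i}=\psi_I(u_i)$ with $u_i\in B_i$, and let $\pi_1,\dots,\pi_k$ be the Lagrange polynomials of these nodes. By Taylor's theorem, some $\R^d$-valued polynomial $P$ of degree at most $r$ satisfies $|G^*\circ\psi_I-P|\le C2^{-j\beta}$ on $[0,1]^{d^*}$. We have $P=\sum_i\pi_iP(u_i)$ and $|X'_{a_i}-P(u_i)|\le C2^{-j\beta}+\delta$. Therefore
\[
\Big|G^*\circ\psi_I-\sum_{i=1}^k\pi_iX'_{a_i}\Big|\le C(2^{-j\beta}+\delta)\qquad\text{on }[0,1]^{d^*}.
\]
Rounding the coefficients of the $\pi_i$ to $\Gamma$ adds at most $C/n$. It produces a patch $\theta_I$ that depends only on its first $d^*$ arguments. Conditionally on $Z\in I$, the vector $U=\lfloor n\psi_I^{-1}(Z)\rfloor/n$ is uniform on $\{0,\frac1n,\dots,\frac{n-1}n\}^{d^*}$, so $\theta_I(U)$ has law $\mu_{\theta_I}$. Since $G^*$ is Lipschitz and $\delta+1/n\le2^{-j\beta}$, there is a constant $C_1\ge1$ with
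\begin{equation}\label{eq:coupling}
|X-\theta_I(U)|\le C_12^{-j\beta}\qquad\text{almost surely on }\{Z\in I\}.
\end{equation}
Let $C_2\ge6C_1$ be a power of two and put $C_0=16C_2$. We fix a level with $\sigma=\sigma_l\ge C_02^{-J\beta}$ and drop the index $l$.

\medskip\noindent\textbf{Step 2} (Proof of (i)):
By \eqref{eq:coupling} with $j=J$, every $x\in\supp\P^*$ is within $\sigma\le1$ of a value of a patch. This value has norm at most $2$, so it is an anchor. Since $G^*$ is Lipschitz and $\delta\le\sigma$, the support of $\P^*$ is covered by at most $C\sigma^{-d^*}$ balls of radius $2\sigma$, with centers $x_i$ say. By \eqref{eq:loglip}, $\Pi(x,\cdot)\le e^6\sum_i\Pi(x_i,\cdot)$ on the support. Summing over $\Omega$ gives $R\le C\sigma^{-d^*}$.

\medskip\noindent\textbf{Step 3} (Nonnegative increments):
For $j\le J$ and $I\in\mathcal I_j$, define
\[
p_I=\E\big[\mathbf 1_{\{Z\in I\}}\Pi(X,\cdot)\big],\qquad v_I=2^{-jd^*}\Pi\mu_{\theta_I},\qquad\eta_j=C_22^{-\lfloor j\beta\rfloor}/\sigma,
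\]
where the expectation is over $(X,Z)$. The vector $p_I$ is the sum of the $p_{I'}$ over the children $I'$ of $I$, and $\sum_{I\in\mathcal I_j}p_I=p$. The $\eta_j$ are powers of two with $\eta_0\ge1$ and $1/n\le\eta_J\le1/8$. Moreover, $\eta_{j+1}\le\eta_j/2$ because $\beta\ge1$. Let $j_0\in\{1,\dots,J\}$ be the first index with $\eta_{j_0}\le1/8$.

By \eqref{eq:loglip} and \eqref{eq:coupling}, $|\log(p_I/v_I)|\le\eta_j/2$. For $j_0\le j\le J$ this implies
\begin{equation}\label{eq:ratio}
(1-\eta_j)v_I\le p_I\le(1+\eta_j)v_I.
\end{equation}
In particular, the positive probability vector $p'=\sum_{I\in\mathcal I_J}v_I$ satisfies
\begin{equation}\label{eq:KL}
p\le\tfrac98p'\qquad\text{and}\qquad\KL(p\|p')\le\big\|(p-p')^2/p'\big\|_1\le\eta_J^2.
\end{equation}
We now shrink $v_I$ to $\underline v_I=(1-4\eta_j)v_I$. From \eqref{eq:ratio} and $(1-5\eta)(1+\eta)\le1-4\eta\le(1-3\eta)(1-\eta)$ we obtain
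\[
(1-5\eta_j)p_I\le\underline v_I\le(1-3\eta_j)p_I.
\]
For $j_0\le j<J$ and $I\in\mathcal I_j$, define the increment
\[
a_I=\sum_{I'\text{ child of }I}\underline v_{I'}-\underline v_I.
\]
The sum over the children lies between $(1-\frac52\eta_j)p_I$ and $p_I$. Consequently,
\begin{equation}\label{eq:increments}
0\le a_I\le5\eta_jp_I\qquad\text{and}\qquad(1-4\eta_J)p'=\sum_{I\in\mathcal I_{j_0}}\underline v_I+\sum_{j=j_0}^{J-1}\sum_{I\in\mathcal I_j}a_I,
\end{equation}
where the identity follows by telescoping.

\medskip\noindent\textbf{Step 4} (Choice of the templates):
To each summand $a$ on the right of \eqref{eq:increments} we attach a step size $s$. We take $s=\eta_J^2$ for the summands $\underline v_I$, and $s=\eta_J^2/\eta_j^2$ for the summands $a_I$ with $I\in\mathcal I_j$. Put
\[
b=sa,\qquad w=\frac1{s(1-4\eta_J)}\le\frac2s,\qquad\text{so that}\quad p'=\sum wb.
\]
Each $b$ lies in $[0,1]^\Omega$ and is a linear combination of at most $2^{d^*}+1\le K$ vectors $\Pi\mu_\theta$. Its coefficients have the form $\pm s2^{-id^*}(1-4\eta_i)$ with $j_0\le i\le J$. The numbers $s\ge n^{-2}$, $2^{-id^*}\ge n^{-1}$ and $\eta_i\ge n^{-1}$ are powers of two. Hence the coefficients belong to $2^{-4L}\mathbb Z\cap[-1,1]\subseteq\Gamma$, and $b$ is a template.

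For nonnegative vectors, the sum of the squares is at most the square of the sum. Thus $\sum_{I\in\mathcal I_{j_0}}\underline v_I^2\le p^2$ and $\sum_{I\in\mathcal I_j}a_I^2\le25\eta_j^2p^2$, no matter how the patches overlap. With \eqref{eq:KL} we find
\[
\sum wb^2\le2\sum sa^2\le50(J+1)\eta_J^2p^2\le64(J+1)\eta_J^2(p')^2.
\]
We can therefore take $\kappa=64(J+1)\eta_J^2$. The first bound in (ii) follows from \eqref{eq:KL} and $\eta_J\le2C_22^{-J\beta}/\sigma$. Finally, $\eta_{j_0-1}>1/8$ and $\eta_j/\eta_J\le2\cdot2^{\beta(J-j)}$ give
\[
\sum w\le\frac2{\eta_J^2}\Big(2^{j_0d^*}+\sum_{j=j_0}^{J-1}2^{jd^*}\eta_j^2\Big)\le C\sum_{j=j_0-1}^{J-1}2^{jd^*}\frac{\eta_j^2}{\eta_J^2}\le C\sum_{j=0}^J2^{jd^*+2\beta(J-j)}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:adaptive}}

We first record a common reduction. Let $J$ be admissible and $\varepsilon=2^{-J\beta}$. Let $l^*$ be the largest $l\in\{1,\dots,L\}$ with $\sigma_l\ge C_0\varepsilon$, and put $l^*=0$ if there is none. Since $\varepsilon\ge1/n\ge\sigma_L$, we have $\sigma_{l^*}\le2C_0\varepsilon$. On $E$, the hypothesis of Lemma~\ref{lem:cascade} holds by Theorem~\ref{thm:approx}(i), or by $0\in\mathcal Y$ if $l^*=0$. Outside $E$ we use $\W\le3$. For any estimators $q_1,\dots,q_L$ we obtain
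\begin{equation}\label{eq:reduction}
\E\big[\W(\P^*,\P^{Y_L})\big]\le C\log n\,\Big(\varepsilon+\sum_{l=1}^{l^*}\sigma_l\,\E\big[\mathbf 1_E\|p_l-q_l\|_1\big]\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time was bounded in Section~\ref{sec:training}. For a small constant $c_0\in(0,1]$, let $J\ge0$ be the largest integer with
\[
2^{Jd^*}\le c_0T/(\log n)^3\qquad\text{and}\qquad2^{-J\beta}\ge\delta+1/n.
\]
If there is no such integer, then $T<(\log n)^3/c_0$ or $\delta\ge3/4$, and the claim follows from $\W\le3$. Otherwise $J$ is admissible. By maximality, $\beta/d^*\le1/2$ and $T\le n$,
\begin{equation}\label{eq:eps}
\varepsilon\le C\big((\log n)^{3/2}T^{-\beta/d^*}+\delta\big).
\end{equation}
Let $1\le l\le l^*$. Since $2\beta\le d^*$, the mixture of Theorem~\ref{thm:approx} has
\[
\nu\le C(J+1)2^{Jd^*}\le Cc_0T/(\log n)^2,
\]
with $C$ independent of $c_0$. We choose $c_0$ so small that $T/(8\Lambda\nu)\ge2\log n$. Theorems~\ref{thm:oracle} and~\ref{thm:approx} then give
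\[
\E\big[\mathbf 1_E\|p_l-q_l^T\|_1\big]\le C\Big(\sqrt{\log n}\,\frac\varepsilon{\sigma_l}+\frac{\min(A,\sigma_l^{-d^*/2})}{\sqrt n}\Big),\qquad A=\sqrt{T\log n}.
\]
We split the following sum at $\sigma_l=A^{-2/d^*}$. As $d^*\ge3$, both parts are geometric series, and
\[
\sum_l\sigma_l\min(A,\sigma_l^{-d^*/2})\le CA^{1-2/d^*}.
\]
Hence the right-hand side of \eqref{eq:reduction} is at most
\[
C(\log n)^{5/2}\varepsilon+C(\log n)^{3/2}\,T^{1/2-1/d^*}n^{-1/2}.
\]
Inserting \eqref{eq:eps} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adaptive}]
We allow $\#\mathcal C_l\le3n$. Then \eqref{eq:selection} involves at most $9n^2$ sets, so the selection takes polynomial time. For any $q\in\mathcal C_l$, using the set $\{\check q_l>q\}$ gives
\[
\|\check q_l-q\|_1\le2\Delta_l(\check q_l)+2\Delta_l(q)\le4\Delta_l(q)\le2\|p_l-q\|_1+4\Delta_l(p_l).
\]
Conditionally on the first two samples, $\Delta_l(p_l)$ is a maximum of at most $9n^2$ absolute deviations of means of $n$ i.i.d.\ variables with values in $[0,1]$. Hoeffding's maximal inequality yields
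\begin{equation}\label{eq:validation}
\E\big[\mathbf 1_E\|p_l-\check q_l\|_1\big]\le3\,\E\Big[\mathbf 1_E\min_{q\in\mathcal C_l}\|p_l-q\|_1\Big]+C\sqrt{\frac{\log n}n}.
\end{equation}
We bound the minimum by its value at $q_l^T$ with $T=\lceil n^{d^*/(2\beta+d^*-2)}\rceil$ and repeat the previous proof. The last term of \eqref{eq:validation} adds at most $C(\log n)^{3/2}n^{-1/2}\le C(\log n)^{3/2}\rho_n$ to \eqref{eq:reduction}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

\begin{proof}
There are at most $n$ cells, so a round with the rule \eqref{eq:rule2} takes $n^{c(K)}$ operations. We have added $L+2\le2n$ candidates, so \eqref{eq:validation} applies. Let $J\ge0$ be the largest integer with
\[
2^{Jd^*}\le n^{d^*/(2\beta+d^*-2)}/(\log n)^2\qquad\text{and}\qquad2^{-J\beta}\ge\delta+1/n.
\]
If there is none, the claim is again trivial. Otherwise $J\le L$ is admissible, and $h=2^{-J}$ and $\varepsilon=h^\beta$ satisfy
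\[
\varepsilon\le C\big((\log n)^{2\beta/d^*}\rho_n+\delta\big),\qquad h^{1-d^*/2}n^{-1/2}\le\rho_n.
\]
We condition on the first sample and its latent variables, work on $E$, and fix a level $l\le l^*$. By \eqref{eq:reduction} and \eqref{eq:validation}, it suffices to find a candidate $q$ with
\begin{equation}\label{eq:goal}
\sigma\,\E\|p-q\|_1\le C\big(\varepsilon+\Lambda^{d^*/2}h^{1-d^*/2}n^{-1/2}\big).
\end{equation}
If $\Lambda\sigma>h$, then $q=\hat p$ satisfies \eqref{eq:goal} by Lemma~\ref{lem:stochastic} and Theorem~\ref{thm:approx}(i). We now assume $\Lambda\sigma\le h$ and use the notation of Appendix~\ref{app:approx}.

Since $\delta\le h$, the first sample is covered by $Ch^{-d^*}$ balls of radius $2h$. Each of them contains at most one point of $\mathcal N_J$. Hence $\log\#\mathcal Q_J\le C\Lambda h^{-d^*}$.

On $E$, every cube of $\mathcal I_J$ contains some $Z_a'$, so $\dist(X,\mathcal N_J)\le(d^*M+6)h$ almost surely. If $|X-y'|\le h$, it follows that $|y'-c(y')|\le(d^*M+7)h$, and thus $|G^*(Z)-c(y')|\le C_3h$ with $C_3=d^*M+9$. For $I\in\mathcal I_J$ and $c\in\mathcal N_J$, write $I\sim c$ if $|G^*(z)-c|\le C_3h$ for some $z\in I$. By Assumption~\ref{ass:overlap}, each $c$ is related to at most $m(C_3+2)^{d^*}$ cubes. Let $K_1$ be the maximum of this number and $K_0$. Then
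\[
b(y,y')=\sum_{I\sim c(y')}v_I(y,y')
\]
coincides with a template on each cell, so $q'=b+n^{-2}q^0\in\mathcal Q_J$. Clearly $b\le p'$. Moreover, $Z\in I$ and $I\not\sim c(y')$ imply $|X-y'|>h\ge\Lambda\sigma$. By \eqref{eq:ratio} and \eqref{eq:local},
\[
\|p'-b\|_1\le2\sum_{I\in\mathcal I_J}\ \sum_{(y,y'):\,I\not\sim c(y')}p_I(y,y')\le4n^{-2}.
\]
For $1\le z\le e^\Lambda$ we have $\log z\le(1+\Lambda)(1-1/z)$. We apply this to $z=p'/q'$ wherever $p'\ge q'$. With \eqref{eq:KL} and $\|q'\|_1\le1+n^{-2}$, we get
\[
\E\big[F(p)-F(q')\big]\le\KL(p\|p')+\langle p,\log(p'/q')\rangle+n^{-2}\le\eta_J^2+2(1+\Lambda)\|p'-b\|_1+n^{-2}\le\eta_J^2+\frac Cn.
\]
The vector $q'$ is a proposal in every round. By Lemma~\ref{lem:sandwich}, the differences $e_t=F(q')-F(q^t)$ satisfy $e_{t+1}\le(1-\alpha)e_t+2n^{-2}$, and $e_0\le\Lambda+1$. For $T=\lceil8\Lambda^2\rceil$ this gives $e_T\le(\Lambda+1)e^{-\Lambda}+2Tn^{-2}\le C/n$. Lemma~\ref{lem:stochastic} now shows
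\[
\E\|p-q^T\|_1^2\le C\Big(\frac{\varepsilon^2}{\sigma^2}+\frac{\Lambda^3h^{-d^*}}n\Big).
\]
Since $\sigma\le h/\Lambda$, the candidate $q^T$ satisfies \eqref{eq:goal}.
\end{proof}

\subsection{The lower bound}\label{app:lower}

The lower bound of order $\rho_n$ is due to \citet{lee}. We check it for our class with $\delta=0$ and $d\ge d^*\ge3$. Let $1/h=\lceil n^{1/(2\beta+d^*-2)}\rceil$, and let $\phi\ge0$ be a nonzero smooth function supported in $B=[\frac14,\frac34]^{d^*}$. For $\tau=(\tau_i)$ with $\tau_i\in\{0,1\}$ and $i\in\{0,\dots,1/h-1\}^{d^*}$, put
\[
g_\tau(z)=z+ah^\beta\sum_i\tau_i\,\phi(z/h-i)\,(1,0,\dots,0).
\]
The $\beta$-H\"older norms of these maps are bounded uniformly in $h$ and $\tau$. For a small constant $a>0$, the map $g_\tau$ sends each cube $h(i+B)$ diffeomorphically onto itself, with Jacobian $1+O(ah^{\beta-1})$, and it fixes all other points. Changing one $\tau_i$ therefore changes the law $\P_\tau$ of $g_\tau(Z)$ by at most $Ca^2h^{2\beta-2+d^*}\le Ca^2/n$ in squared Hellinger distance.

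Let $f$ be a Lipschitz function supported in $[0,1]^{d^*}$ with $f(x)=x_1$ on $B$. The test function $h\sum_i(\tau_i-\tau_i')f(x/h-i)$ has a bounded Lipschitz constant, and its integral against $\P_\tau-\P_{\tau'}$ equals $ah^{\beta+d^*}\|\tau-\tau'\|_1\int\phi$. For small $a$, Assouad's lemma gives a minimax risk of at least $ch^\beta\ge c'\rho_n$. By John's theorem, there is a linear map from $\R^{d^*}$ into $(\R^d,|\cdot|)$ with distortion at most $\sqrt{d^*}$. Composing the $g_\tau$ with a small multiple of this map places them in $\mathcal H^\beta(M)$ and changes only the constants.

\end{document}
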